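\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{GC}{Genus one conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}

\title{The Local Properties Problem for Difference Sets\\ and Ruzsa's Genus Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g(n,k,\ell)$ be the least number of positive differences in a set of $n$ reals whose $k$-element subsets each have at least $\ell$ positive differences. We show that if Ruzsa's conjecture on linear equations of genus one holds, then the lower bounds on $g$ that Li and Das obtained from affine cubes are sharp. Under this hypothesis, the polynomial threshold is exactly $(k^{\log_2 3}+1)/2$ when $k\ge 8$ is a power of $2$. The threshold for $\Omega(n^c)$ is then determined asymptotically on infinitely many intervals of $c$, and within a factor of $4/3$ for every $1<c\le2$. Unconditionally, we raise the lower bound on the latter threshold from order $(c-1)^2k^2$ to order $(c-1)e^{a\sqrt{\log(1/(c-1))}}k^2$, for an absolute $a>0$. We also show that the polynomial threshold is at least $\frac12ke^{a\sqrt{\log k}}$, and that $g$ has $\Omega(\log k)$ distinct growth exponents, improving $\Omega(\log\log k)$.
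\end{abstract}

\section{Introduction}

\subsection{Background on local properties}

Suppose that an edge-coloring of $K_n$ gives at least $\ell$ colors to every copy of $K_k$. How many colors must it use? This question of Erd\H{o}s and Shelah was studied systematically by Erd\H{o}s and Gy\'arf\'as \cite{EG}. For fixed $k$, they found the values of $\ell$ at which the answer becomes linear and quadratic in $n$. The point at which it becomes a power of $n$ was located much later, by Conlon, Fox, Lee, and Sudakov \cite{CFLS}. Erd\H{o}s \cite{Erd} asked the same question for distances in the plane. We study the version for differences of real numbers, where the analogue of the Conlon--Fox--Lee--Sudakov theorem is open.

\subsection{Thresholds for difference sets}

We write $X\pm Y$ for the usual sumset and difference set. For a finite nonempty $A\subseteq\RR$, let $\Delta(A)$ be the number of positive elements of $A-A$, so that $|A-A|=2\Delta(A)+1$. The set $A$ has the \emph{$(k,\ell)$-local property} if $\Delta(B)\ge\ell$ for every $k$-element $B\subseteq A$. Let $g(n,k,\ell)$ be the minimum of $\Delta(A)$ over $n$-element sets with this property, or $+\infty$ if there is none. We allow $\ell$ to be real. In statements about $g$, we fix $k$ and $\ell$ and let $n\to\infty$.

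The \emph{polynomial threshold} $P(k)$ is the least integer $\ell$ such that $g(n,k,\ell)=\Omega(n^{1+\delta})$ for some $\delta>0$. For $1<c\le2$, the \emph{threshold for $\Omega(n^c)$}, denoted $T(k,c)$, is the least integer $\ell$ such that $g(n,k,\ell)=\Omega(n^c)$. Following Das \cite{Das}, we also consider the set of exponents
\[
S_k=\Bigl\{\liminf_{n\to\infty}\frac{\log g(n,k,\ell)}{\log n}\ \Bigm|\ 0\le\ell\le\binom k2\Bigr\}.
\]
Throughout, $\gamma=\log_23$ and $[N]=\{1,\dots,N\}$.

\subsection{Previous bounds}

An affine $t$-cube $\{x+\sum_{i\in I}d_i\mid I\subseteq[t]\}$ has at most $(3^t-1)/2$ positive differences. Li \cite{Li} used such cubes to prove that
\begin{equation}\label{eq:li}
P(2^t)\le\frac{3^t+1}{2}\qquad\text{for all }t\ge3.
\end{equation}
Fish, Lund, and Sheffer \cite{FLS} built sets in which every $k$ elements have at least $(k^\gamma-1)/2$ positive differences. However, those sets have about $n^\gamma$ differences in total, so they do not bound $P(k)$. Fish, Pohoata, and Sheffer \cite{FPS} used progression-free sets to obtain $P(k)\ge k(\log k)^{1/4-o(1)}$. The bounds for Roth's theorem in \cite{KM,BS} upgrade their argument to $P(k)\ge k\exp((\log k)^\theta)$ for a small constant $\theta>0$.

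For the other thresholds, Das \cite{Das} proved with a random construction that
\begin{equation}\label{eq:das-upper}
g\Bigl(n,k,\Bigl\lceil\frac{(c-1)(k-1)}{c}\Bigr\rceil^2\Bigr)=o(n^c)\qquad\text{for all }1<c\le2.
\end{equation}
Using symmetric arrangements of cubes, she also proved that for each $t\ge1$,
\begin{equation}\label{eq:das-lower}
T(k,c)\le\frac{3^{t-1}}{4^t}k^2+O_t(k)\qquad\text{whenever }\frac{c}{c-1}\ge2^t.
\end{equation}
These bounds give $T(k,2)=(\frac14+o(1))k^2$, and she later showed that the same holds for $c$ slightly below $2$ \cite{DasGap}. As $c\to1$, they leave the coefficient of $k^2$ between the orders $(c-1)^2$ and $(c-1)^{2-\gamma}$, where $2-\gamma\approx0.415$. She deduced from them that $|S_k|=\Omega(\log\log k)$.

\subsection{Ruzsa's genus problem}

An equation $a_1x_1+\dots+a_rx_r=0$ with integer coefficients has \emph{genus one} if its coefficients sum to zero, but no nonempty proper subcollection of them does. A set is \emph{solution-free} if every solution in it has $x_1=\dots=x_r$. Ruzsa \cite{Ruz} asked whether the genus of an equation determines the exponent of its largest solution-free sets. We need only the following case.

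\begin{GC}
Every equation of genus one has solution-free subsets of $[N]$ of size $N^{1-o(1)}$.
\end{GC}

Behrend's construction \cite{Beh} proves this when only one coefficient is negative. It is open already for $3x+y=2z+2w$; see Hametner and Solymosi \cite{HS} for recent progress.

\subsection{Our results}

We begin with the consequences for $g$. The first two say that the genus one conjecture closes both of the gaps above, in favor of the cube bounds.

\begin{corollary}\label{cor:poly}
Assume the genus one conjecture. Then $g(n,k,(k^\gamma-1)/2)=n^{1+o(1)}$ for every $k\ge2$. Consequently $P(k)=\Theta(k^\gamma)$, and $P(2^t)=(3^t+1)/2$ for all $t\ge3$.
\end{corollary}

\begin{corollary}\label{cor:nc}
Assume the genus one conjecture. Fix $1<c\le2$ and let $m=\lfloor c/(c-1)\rfloor$. Then as $k\to\infty$,
\[
\Bigl(\frac13m^{\gamma-2}-o(1)\Bigr)k^2\le T(k,c)\le\Bigl(\frac49m^{\gamma-2}+o(1)\Bigr)k^2.
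\]
Moreover, for every $t\ge1$ and every $1+\frac1{2^t}<c\le1+\frac1{2^t-1}$, we have
\[
T(k,c)=\Bigl(\frac{3^{t-1}}{4^t}+o(1)\Bigr)k^2.
\]
\end{corollary}

We have not been able to remove the hypothesis, and we offer no evidence for it. Read unconditionally, these corollaries say that improving \eqref{eq:li} by $1$, or lowering the coefficient of $k^2$ in \eqref{eq:das-lower}, for even one value of $t$ would refute Ruzsa's conjecture.

The next two corollaries need no hypothesis.

\begin{corollary}\label{cor:uncond}
There is an absolute constant $a>0$ such that $P(k)\ge\frac12ke^{a\sqrt{\log k}}$ for all $k\ge2$. Moreover, for fixed $1<c\le2$ and $m=\lfloor c/(c-1)\rfloor$, we have
\[
T(k,c)\ge\Bigl(\frac{e^{a\sqrt{\log m}}}{8m}-o(1)\Bigr)k^2\qquad\text{as }k\to\infty.
\]
\end{corollary}

For comparison, \eqref{eq:das-upper} gives a coefficient of order $m^{-2}$. Combining Das's construction with the Freiman--Heppes--Uhrin inequality \cite{FHU} would give order $m^{-1}$.

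\begin{corollary}\label{cor:sk}
There is an absolute constant $a'>0$ such that $|S_k|\ge a'\log k$ for all $k\ge2$.
\end{corollary}

These statements rest on three theorems. Call a finite nonempty subset $U$ of a real vector space \emph{binary} if, for every $U'\subseteq U$ with $|U'|\ge2$, some linear functional takes exactly two values on $U'$.

\begin{theorem}\label{thm:binary}
If $U$ is binary and $V$ is any finite nonempty subset of the same space, then
\[
|U+V|\ge|U|^{\gamma-2/3}|V|^{2/3}.
\]
In particular, if $U$ and $V$ are both binary, then $|U\pm V|\ge(|U||V|)^{\gamma/2}$.
\end{theorem}

For $U,V\subseteq\{0,1\}^d$, the bound $|U+V|\ge(|U||V|)^{\gamma/2}$ is due to Woodall \cite{Woo} and to Hajela and Seymour \cite{HaSe}. Binary sets are essentially the subsets of the quasicubes of Matolcsi, Ruzsa, Shakan, and Zhelezov \cite{MRSZ}. Their inequality for triple sumsets (see also \cite{GMRSZ}) implies $|U-U|\ge|U|^{3/2}$. Theorem \ref{thm:binary} gives the exponent $\gamma$, which the cube shows to be optimal.

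The second theorem supplies dense sets whose small subsets have many differences.

\begin{theorem}\label{thm:host}
\begin{enumerate}
\item[(i)] Assume the genus one conjecture, and fix $k$. There are sets $H_N\subseteq[N]$ of size $N^{1-o(1)}$ such that $|U-V|\ge(|U||V|)^{\gamma/2}$ for all $U,V\subseteq H_N$ with $|U\cup V|\le k$.
\item[(ii)] There are an absolute constant $0<a\le\frac12$ and sets $H_N\subseteq[N]$ of size $N^{1-o(1)}$ such that $|U-V|\ge\psi(|U|)\psi(|V|)$ for all nonempty $U,V\subseteq H_N$. Here $\psi(x)=\sqrt x\,e^{(a/2)\sqrt{\log x}}$.
\end{enumerate}
\end{theorem}

The third describes the $k$-element subsets that survive a random construction. A \emph{Freiman homomorphism} of a finite set $B\subseteq\RR$ is a function $f\colon B\to\RR$ such that $f(b_1)-f(b_2)=f(b_3)-f(b_4)$ whenever $b_1-b_2=b_3-b_4$. For $U\subseteq B$, let $\operatorname{rk}_B(U)$ be the dimension of the space of restrictions to $U$ of these functions. We call $B$ \emph{$\eps$-light} if $\operatorname{rk}_B(U)\ge\eps|U|$ for all $U\subseteq B$. This is a slight weakening of the lightness condition in \cite{Das}, with $\eps=(c-1)/c$.

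\begin{theorem}\label{thm:structure}
There is an absolute constant $k_0$ with the following property. Let $B\subseteq\RR$ be an $\eps$-light set of size $k\ge k_0$. Let $s$ be a positive integer such that $\beta=\eps-\frac1{s+1}$ is positive. Then there are
\begin{itemize}
\item disjoint blocks $B_1,\dots,B_r\subseteq B$, each of size at most $s$, which cover all but at most $4k^{5/6}/\beta$ elements of $B$;
\item partitions $B_i=B_i^+\cup B_i^-$, in which a part may be empty; and
\item a family $\cG$ consisting of all but at most $k^{11/6}$ of the pairs $\{i,j\}\subseteq[r]$,
\end{itemize}
such that the sets $D_{ij}=\{|b-b'|\mid b\in B_i,\ b'\in B_j\}$ for $\{i,j\}\in\cG$ are pairwise disjoint and satisfy
\begin{equation}\label{eq:Dij}
|D_{ij}|\ge\max\bigl(|B_i^+-B_j^+|,|B_i^--B_j^-|\bigr)+\max\bigl(|B_i^+-B_j^-|,|B_i^--B_j^+|\bigr).
\end{equation}
\end{theorem}

So every light set resembles the configuration behind \eqref{eq:das-lower}, with arbitrary small sets in place of the cubes.

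We prove Theorems \ref{thm:binary}, \ref{thm:host}, and \ref{thm:structure} in Sections \ref{sec:binary}, \ref{sec:host}, and \ref{sec:structure}. The corollaries are deduced in Section \ref{sec:cons}.

\section{Proof of Theorem \ref{thm:binary}: A sumset inequality for binary sets}\label{sec:binary}

We slice $U$ and $V$ by a functional that takes two values on $U$, and induct. The functional may take many values on $V$, so we need a weighted inequality for functions of arbitrary finite support. This strategy, including the reduction to geometric sequences, follows \cite{MRSZ,GMRSZ}.

Define $p$ by $1/p=\gamma-2/3$. Then $p=1.088\ldots$, so $1<p<7/6$.

\begin{lemma}\label{lem:weighted}
For $0<t\le1$ and every finitely supported $F\colon\RR\to[0,\infty)$, we have
\[
\sum_x\max\bigl(F(x),tF(x-1)\bigr)\ge(1+t^p)^{1/p}\Bigl(\sum_xF(x)^{3/2}\Bigr)^{2/3}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:binary}]
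We induct on $|U|$, the case $|U|=1$ being clear. Otherwise, choose a linear functional $f$ that splits $U$ into two nonempty level sets $U_0$ and $U_1$ with $|U_0|\ge|U_1|$. After scaling $f$ and translating $U$, we may assume that $f=0$ on $U_0$ and $f=1$ on $U_1$. Both parts are binary.

Let $V_x=\{v\in V\mid f(v)=x\}$. The part of $U+V$ on which $f=x$ contains both $U_0+V_x$ and $U_1+V_{x-1}$. Put $F(x)=|V_x|^{2/3}$ and $t=(|U_1|/|U_0|)^{1/p}$. The inductive hypothesis and Lemma \ref{lem:weighted} give
\[
|U+V|\ge|U_0|^{1/p}\sum_x\max\bigl(F(x),tF(x-1)\bigr)\ge(|U_0|+|U_1|)^{1/p}|V|^{2/3}.
\]
If $V$ is binary, then so is $-V$. We can then exchange the roles of the two sets and take the geometric mean of the two bounds.
\end{proof}

\begin{remark}
The induction needs unequal exponents. For $U=\{0,1\}$ and $V=\{0,1,2\}$ we have $|U+V|=4<6^{\gamma/2}$.
\end{remark}

\subsection{Geometric sequences}

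For $0<t\le1$ and $r\ge1$, let
\[
\sigma_r=\sum_{j=0}^rt^j,\qquad \tau_r=\sum_{j=0}^{r-1}t^{3j/2}.
\]

\begin{lemma}\label{lem:geom}
We have $\sigma_r/\tau_r^{2/3}\ge(1+t^p)^{1/p}$ for all $r\ge1$.
\end{lemma}

The case $r=2$ is a reverse Young inequality on two points, of the type studied in \cite{BIMP}. We include a proof.

\begin{proof}
For $r=1$, the claim is $1+t\ge(1+t^p)^{1/p}$, which holds since $p>1$.

For $r=2$, consider the function
\[
h(t)=\log(1+t+t^2)-\frac1p\log(1+t^p)-\frac23\log(1+t^{3/2})\qquad(t>0).
\]
It satisfies $h(1/t)=h(t)$ and $h(1)=0$. As $t\to0$ we have $h(t)\sim t$, and as $x\to0$ we have
\[
h(e^x)=\frac18\Bigl(\frac76-p\Bigr)x^2+O(x^4).
\]
So $h$ tends to $0$ through positive values at both ends of $(0,1)$. If $h$ were negative somewhere in $(0,1)$, it would have at least three critical points there. By symmetry it would then have at least six in $(0,\infty)$. On the other hand, $t(1+t+t^2)(1+t^p)(1+t^{3/2})h'(t)$ equals
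\[
t-t^p-t^{3/2}+2t^2-2t^{p+3/2}+t^{p+2}+t^{7/2}-t^{p+5/2}.
\]
The exponents here are increasing, and the coefficients change sign five times. By Descartes' rule of signs, which is valid for real exponents, there are at most five positive roots. Hence $h\ge0$, as required.

It remains to show that $\sigma_r/\tau_r^{2/3}$ is nondecreasing for $r\ge2$. This says that $(1+t^{r+1}/\sigma_r)^{3/2}\ge1+t^{3r/2}/\tau_r$. By Bernoulli's inequality, it suffices to prove
\begin{equation}\label{eq:mono}
\frac32\sum_{j=0}^{r-1}t^{1-r/2+3j/2}\ge\sigma_r.
\end{equation}
For $j\le r-2$, the exponent on the left is at most $j$. For $j=r-1$ it is $r-\frac12$. So the left side is at least
\[
\sum_{j=0}^{r-2}t^j+t^{r-2}\Bigl(\frac12+\frac32t^{3/2}\Bigr).
\]
Finally, with $u=\sqrt t$ we have $\frac12+\frac32t^{3/2}-t-t^2=\frac12(1-u)(2u^3-u^2+u+1)\ge0$. This proves \eqref{eq:mono}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:weighted}}

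\begin{proof}
We may assume that $F\ne0$ and that $t<1$, since $t=1$ follows by continuity. Let $f_0\ge f_1\ge\cdots$ be the nonzero values of $F$, listed with multiplicity and followed by zeros.

For $\lambda>0$, let $n(\lambda)=\#\{x\mid F(x)>\lambda\}$. The set on which $\max(F(x),tF(x-1))>\lambda$ is $Y\cup(Y'+1)$, where $Y=\{F>\lambda\}$ and $Y'=\{F>\lambda/t\}\subseteq Y$. This set has at least $n(\lambda)$ elements. If $Y'$ is nonempty, it also has at least $n(\lambda/t)+1$, since $\min Y\notin Y'+1$. The larger of these bounds is attained when $F$ is replaced by the function $j\mapsto f_j$ on the nonnegative integers. Integrating over $\lambda$, we see that it suffices to prove
\begin{equation}\label{eq:sorted}
f_0+\sum_{j\ge1}\max(f_j,tf_{j-1})\ge(1+t^p)^{1/p}\Bigl(\sum_jf_j^{3/2}\Bigr)^{2/3}.
\end{equation}

Write $f_j=f_0\rho_1\cdots\rho_j$ with each $\rho_i\in[0,1]$. As a function of a single $\rho_i$, the left side of \eqref{eq:sorted} is affine on $[0,t]$ and on $[t,1]$, while the right side is convex. We can therefore move the ratios into $\{0,t,1\}$, one at a time, without increasing the left side minus the right side.

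So assume that $f_0,\dots,f_{r-1}$ are the nonzero terms, and that their successive ratios lie in $\{t,1\}$. The left side of \eqref{eq:sorted} is now $\Sigma=f_0+\dots+f_{r-1}+tf_{r-1}$. The $r+1$ summands of $\Sigma$, divided respectively by $1,t,\dots,t^r$, form a nondecreasing sequence. It follows that
\[
\frac{f_0+\dots+f_i}{\Sigma}\le\frac{1+\dots+t^i}{\sigma_r}\qquad\text{for }0\le i\le r-1.
\]
Thus $(f_j/\Sigma)_{j<r}$ is weakly majorized by $(t^j/\sigma_r)_{j<r}$. Since $x^{3/2}$ is increasing and convex, we get $\sum_j(f_j/\Sigma)^{3/2}\le\tau_r/\sigma_r^{3/2}$. Lemma \ref{lem:geom} now gives \eqref{eq:sorted}.
\end{proof}

\section{Proof of Theorem \ref{thm:host}: Dense sets whose subsets have many differences}\label{sec:host}

We first lift each finite set of reals to a vector space, preserving its equal differences. For (i), we show that a set whose lift is not binary contains a nonconstant solution to one of finitely many equations of genus one. For (ii), we use Behrend's sphere.

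\subsection{Setup}\label{subsec:setup}

Let $B\subseteq\RR$ be finite, and let $E$ be the dual of the space of Freiman homomorphisms of $B$. For $b\in B$, let $\tilde b\in E$ be evaluation at $b$. The \emph{lift} of $U\subseteq B$ is $\tilde U=\{\tilde u\mid u\in U\}$. The inclusion $B\to\RR$ is itself a Freiman homomorphism, so the vectors $\tilde b$ are distinct and
\[
b_1-b_2=b_3-b_4\quad\Longleftrightarrow\quad\tilde b_1-\tilde b_2=\tilde b_3-\tilde b_4.
\]
In particular, $|U-V|=|\tilde U-\tilde V|$ for $U,V\subseteq B$. The linear functionals on $E$ are exactly the Freiman homomorphisms of $B$, and $\operatorname{rk}_B(U)$ is the dimension of the span of $\tilde U$.

For distinct $u_1,\dots,u_r\in B$, consider the subspace
\[
L(B;u_1,\dots,u_r)=\{(f(u_1),\dots,f(u_r))\mid f\text{ is a Freiman homomorphism of }B\}\subseteq\RR^r.
\]
It is defined over $\mathbb Q$, and it contains both $(1,\dots,1)$ and $(u_1,\dots,u_r)$. Let $\cL_k$ be the collection of all subspaces that arise in this way with $|B|\le k$. This collection is finite, because there are only finitely many systems of equations $x_{i_1}-x_{i_2}=x_{i_3}-x_{i_4}$ in at most $k$ variables.

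\subsection{Proof of Theorem \ref{thm:host}(i)}

\begin{proof}
Call $L\in\cL_k$, with $L\subseteq\RR^r$, \emph{forbidden} if $r\ge2$ and $L$ contains no indicator vector $1_I$ with $\emptyset\ne I\subsetneq[r]$. In that case, the rational subspace $L^\perp$ lies in none of the hyperplanes $1_I^\perp$. So it contains an integer vector $(a_1,\dots,a_r)$ that lies in none of them. Since $(1,\dots,1)\in L$, the equation $\sum a_ix_i=0$ has genus one. Every vector of $L$ satisfies it.

Choose one such equation for each forbidden $L$. By hypothesis, these equations have solution-free sets $X_1,\dots,X_q\subseteq[N]$ of size $N^{1-o(1)}$, where $q$ depends only on $k$. Choose independent uniformly random integers $y_i\in(-N,N)$. The set $[N]\cap\bigcap_i(X_i+y_i)$ has expected size
\[
N\prod_{i=1}^q\frac{|X_i|}{2N-1}=N^{1-o(1)}.
\]
Let $H_N$ be an outcome of at least this size. The equations are translation invariant, so $H_N$ is solution-free for all of them.

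Let $B\subseteq H_N$ be nonempty with $|B|\le k$, and let $u_1,\dots,u_r\in B$ be distinct, with $r\ge2$. The subspace $L(B;u_1,\dots,u_r)$ cannot be forbidden, as $(u_1,\dots,u_r)$ would then be a nonconstant solution to its equation. So some linear functional on $E$ takes exactly two values on $\{\tilde u_1,\dots,\tilde u_r\}$. Hence $\tilde B$ is binary, as are its nonempty subsets. Now take $B=U\cup V$ and apply Theorem \ref{thm:binary} to $\tilde U$ and $\tilde V$. (If $U$ or $V$ is empty, there is nothing to prove.)
\end{proof}

\subsection{Proof of Theorem \ref{thm:host}(ii)}

We use two standard facts, which can be found in \cite{TV}. The Pl\"unnecke--Ruzsa inequalities give $|X+X|\le K^2|X|$ and $|X+X-X|\le K^3|X|$ whenever $|X-X|\le K|X|$. Ruzsa's triangle inequality gives $|V||U-U|\le|U-V|^2$. We also use the weak polynomial Freiman--Ruzsa theorem, proved by Gowers, Green, Manners, and Tao using the reduction in \cite{GMT}.

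\begin{theorem}[{\cite[Theorem 1.3]{GGMT}}]\label{thm:pfr}
There is an absolute constant $C$ such that every finite nonempty $X\subseteq\ZZ^D$ with $|X+X|\le K|X|$ has a subset of size at least $K^{-C}|X|$ whose affine span has dimension at most $C\log K$.
\end{theorem}

\begin{lemma}\label{lem:sphere}
There is an absolute constant $0<a\le\frac12$ such that every finite nonempty $X\subseteq\ZZ^D$ lying on a sphere satisfies $|X-X|\ge|X|e^{2a\sqrt{\log|X|}}$.
\end{lemma}

\begin{proof}
We first show that if a set $Y$ on a sphere has affine dimension $d$ and $|Y-Y|\le\Lambda|Y|$, then
\begin{equation}\label{eq:sphere}
|Y|\le(2\Lambda^3)^d.
\end{equation}
For a linear subspace $W$, let $\phi(W)$ be the largest size of the intersection of $Y$ with a coset of $W$. At least $|Y|/\phi(W)$ cosets meet $Y$. Choose one point of $Y$ in each, and add to it the elements of $(Y-Y)\cap W$. This produces distinct elements of $Y+Y-Y$, so $|(Y-Y)\cap W|\le\Lambda^3\phi(W)$.

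Suppose that $\phi(W)\ge2$, and let $Z$ be an intersection of size $\phi(W)$. Some nonzero $v\in W$ then has at least $(\phi(W)-1)/\Lambda^3\ge\phi(W)/(2\Lambda^3)$ representations as a difference of two points of $Z$. If $z$ and $z+v$ both lie on a sphere with center $o$, then $\langle z-o,v\rangle=-|v|^2/2$. So the points $z$ in these representations lie in one coset of $W\cap v^\perp$, and
\[
\phi(W\cap v^\perp)\ge\frac{\phi(W)}{2\Lambda^3}.
\]
Start with $W$ equal to the span of $Y-Y$, so that $\phi(W)=|Y|$. Each step lowers the dimension by one, so we reach $\phi=1$ in at most $d$ steps. This proves \eqref{eq:sphere}.

The lemma is trivial when $|X|=1$. Otherwise $K=|X-X|/|X|\ge3/2$. Theorem \ref{thm:pfr} gives $Y\subseteq X$ of size at least $K^{-2C}|X|$ and dimension at most $2C\log K$. Applying \eqref{eq:sphere} with $\Lambda=K^{2C+1}$ gives $\log|X|=O((\log K)^2)$.
\end{proof}

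\begin{proof}[Proof of Theorem \ref{thm:host}(ii)]
Let $N$ be large, and put $D=\lceil\sqrt{\log N}\rceil$ and $Q=\lfloor N^{1/D}/2\rfloor$. Some sphere about the origin contains at least $Q^D/(DQ^2)=N^{1-o(1)}$ points of $\{0,\dots,Q-1\}^D$. Let $H_N\subseteq[N]$ be the image of these points under $x\mapsto1+\sum_{i=1}^Dx_i(2Q)^{i-1}$. Adding two digit vectors causes no carries, so this map preserves the sizes of difference sets. For nonempty $U,V\subseteq H_N$ with $|U|\ge|V|$, Lemma \ref{lem:sphere} therefore gives
\[
|U-V|\ge\sqrt{|V||U-U|}\ge\sqrt{|U||V|}\,e^{a\sqrt{\log|U|}}\ge\psi(|U|)\psi(|V|).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:structure}: The structure of light sets}\label{sec:structure}

We pass to a quotient of the lift in which no sum or difference is popular. The blocks will be the fibers of this quotient, with opposite fibers merged. We then show that few sums and differences are repeated at all in the quotient. Otherwise a small random sample would span too much of it, contradicting lightness. A similar sampling argument was used by Katz and Trevisan \cite{KT} for locally decodable codes.

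\subsection{Choosing the quotient}

Let $E$ and $\tilde b$ be as in Subsection \ref{subsec:setup}, and put $M=k^{1/6}$. Given a subspace $W\subseteq E$, put $b,b'\in B$ in the same \emph{class} if $\tilde b\equiv\pm\tilde b'\pmod W$. Let $\nu(W)$ be the number of classes. Choose $W$ to minimize $\nu(W)+M\dim W$. Comparing with the zero subspace gives $\dim W\le k^{5/6}$.

Let $\nu=\nu(W)$, and choose representatives $x_1,\dots,x_\nu\in E/W$ of the classes. Thus $x_i\ne\pm x_j$ for $i\ne j$. If $U\subseteq B$ is a union of classes whose representatives span a space of dimension $d$, then lightness gives
\begin{equation}\label{eq:rank}
\eps|U|\le\operatorname{rk}_B(U)\le k^{5/6}+d.
\end{equation}

\begin{claim}\label{claim:popular}
For each nonzero $w\in E/W$, at most $2M$ indices $j$ satisfy $x_j\equiv\pm x_{j'}\pmod{\RR w}$ for some $j'\ne j$.
\end{claim}

\begin{proof}
Enlarge $W$ by a preimage of $w$. Each of these classes merges with another. So if there are $J$ of them, the number of classes falls by at least $J/2$. The dimension rises by one, and minimality gives $J/2\le M$.
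\end{proof}

\subsection{Counting collisions}

We say that a pair $\{i,j\}$ of distinct indices \emph{collides} if there is a different pair $\{i',j'\}$ of distinct indices such that, for some choice of signs,
\begin{equation}\label{eq:collide}
x_i\pm x_j=\pm x_{i'}\pm x_{j'}.
\end{equation}
An index is \emph{bad} if it belongs to at least $k^{5/6}$ colliding pairs.

\begin{claim}\label{claim:bad}
For large $k$, the vectors $x_i$ with $i$ bad span a space of dimension at most $2k^{5/6}$.
\end{claim}

\begin{proof}
Fix a bad index $i$. For each colliding pair $\{i,j\}$, choose a relation \eqref{eq:collide}, and let $R_j=\{j,i',j'\}\setminus\{i\}$. The vector $x_i$ cannot cancel from this relation. Indeed, that would require $i'=i$, say, and would then give $x_j=\pm x_{j'}$ with $j\ne j'$. So $x_i$ lies in the span of $\{x_h\mid h\in R_j\}$.

Next, each $h\ne i$ lies in at most $7M$ of the sets $R_j$. One possibility is $j=h$. Otherwise the second pair has the form $\{h,j'\}$, and the relation reads
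\[
\pm x_j\pm x_{j'}=w,\qquad\text{where }w\in\{x_i+x_h,\ x_i-x_h\}.
\]
Both choices of $w$ are nonzero. If $j'\ne j$, then Claim \ref{claim:popular} leaves at most $4M$ values of $j$. If $j'=j$, then $2x_j=\pm w$, which leaves at most two. The total is at most $4M+3\le7M$.

We can therefore greedily choose at least $k^{5/6}/(21M)=k^{2/3}/21$ pairwise disjoint sets $R_j$. Let $J\subseteq[\nu]$ contain each index independently with probability $k^{-1/6}$. Each chosen set lies in $J$ with probability at least $k^{-1/2}$, and these events are independent. So $x_i$ lies outside the span of $\{x_h\mid h\in J\}$ with probability at most $\exp(-k^{1/6}/21)$.

The span of all the bad vectors has dimension at most $|J|$ plus the number of bad vectors outside this span. Taking expectations bounds it by $k^{5/6}+k\exp(-k^{1/6}/21)\le2k^{5/6}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
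Discard the bad classes, and the class with representative $0$ if there is one. By \eqref{eq:rank} and Claim \ref{claim:bad}, they contain at most $3k^{5/6}/\eps$ elements. Also discard the classes of size greater than $s$. If these contain $y$ elements, then \eqref{eq:rank} gives $\eps y\le k^{5/6}+y/(s+1)$, so $y\le k^{5/6}/\beta$. In total we have discarded at most $4k^{5/6}/\beta$ elements.

Let $B_1,\dots,B_r$ be the remaining classes, after relabeling. Let $B_i^\pm$ consist of those $b$ whose image in $E/W$ is $\pm x_i$. Let $\cG$ be the family of pairs in $[r]$ that do not collide. No remaining index is bad, so at most $k^{11/6}$ pairs are omitted.

To each positive difference $|b-b'|$ of $B$, assign the image of $\tilde b-\tilde b'$ in $E/W$, taken up to sign. By Subsection \ref{subsec:setup}, this label depends only on the number $|b-b'|$. The elements of $D_{ij}$ have labels $\pm(x_i-x_j)$ or $\pm(x_i+x_j)$. Different pairs in $\cG$ share no label, so their sets $D_{ij}$ are disjoint.

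The two labels of a single pair are nonzero, and they are distinct because $x_i,x_j\ne0$. Elements of $B_i^+-B_j^+$ have distinct absolute values, since their common image $x_i-x_j$ differs from its negative. The same holds for $B_i^--B_j^-$. So the number of elements of $D_{ij}$ with the first label is at least the first maximum in \eqref{eq:Dij}. In the same way, the second label accounts for the second maximum.
\end{proof}

\section{Discussion of consequences}\label{sec:cons}

\subsection{The polynomial threshold}

\begin{proof}[Proof of Corollary \ref{cor:poly}]
Take the sets $H_N$ from Theorem \ref{thm:host}(i). Given $n$, let $N$ be minimal with $|H_N|\ge n$, and let $A$ be an $n$-element subset of $H_N$. Then $\Delta(A)<N=n^{1+o(1)}$. Every $k$-element $B\subseteq A$ has $|B-B|\ge k^\gamma$, that is, $\Delta(B)\ge(k^\gamma-1)/2$. This proves the first assertion and gives $P(k)\ge(k^\gamma+1)/2$.

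For $k=2^t$ with $t\ge3$, this matches \eqref{eq:li}. For general $k$, the $(k,\ell)$-local property implies the $(2^t,\ell)$-local property whenever $2^t\ge k$. So \eqref{eq:li} also gives $P(k)=O(k^\gamma)$.
\end{proof}

The same argument with Theorem \ref{thm:host}(ii) gives $P(k)\ge(\psi(k)^2+1)/2$. This proves the first assertion of Corollary \ref{cor:uncond}.

\subsection{The threshold for $\Omega(n^c)$}

We use Das's random deletion argument \cite{Das}, in a form that applies inside any set.

\begin{lemma}\label{lem:random}
Fix $k$ and $0<\eps\le\frac12$, and let $\eps'=\eps(1-\frac1{2k})$. Every sufficiently large finite $H\subseteq\RR$ has a subset of size at least $|H|^{1-\eps'}$ whose $k$-element subsets are all $\eps$-light.
\end{lemma}

\begin{proof}
Call a tuple of $r\le k$ distinct elements \emph{heavy} if it lies in some $L\in\cL_k$ with $L\subseteq\RR^r$ and $\dim L<\eps r$. A $k$-element set that is not $\eps$-light contains a heavy tuple.

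Keep each element of $H$ independently with probability $2|H|^{-\eps'}$. A subspace of dimension $d$ contains at most $|H|^d$ points of $H^r$. So the expected number of surviving heavy tuples is $O_k(|H|^{(\eps-\eps')k})=O_k(|H|^{1/4})$. The expected number of surviving elements is $2|H|^{1-\eps'}\ge2|H|^{1/2}$. Deleting one element from each surviving heavy tuple leaves, in some outcome, a set of the required size.
\end{proof}

Now fix $1<c\le2$, and put $\eps=(c-1)/c$ and $m=\lfloor1/\eps\rfloor$. Take the sets $H_N$ from either part of Theorem \ref{thm:host}. Given a large $n$, let $N$ be minimal with $|H_N|^{1-\eps'}\ge n$. Lemma \ref{lem:random} gives an $n$-element set $A\subseteq H_N$ whose $k$-element subsets are all $\eps$-light. Moreover,
\[
\Delta(A)<N=n^{1/(1-\eps')+o(1)}=o(n^c).
\]
So any lower bound on $\Delta(B)$, valid for all $\eps$-light $k$-element sets $B\subseteq H_N$, is a lower bound on $T(k,c)$.

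Apply Theorem \ref{thm:structure} to such a set $B$ with $s=m$. This is allowed because $\eps>1/(m+1)$. We obtain
\begin{equation}\label{eq:sum}
\Delta(B)\ge\sum_{\{i,j\}\in\cG}|D_{ij}|\qquad\text{and}\qquad\sum_{\{i,j\}\in\cG}|B_i||B_j|\ge\frac{k^2}2-O_c(k^{11/6}).
\end{equation}
The bound \eqref{eq:Dij} is unchanged if we exchange the two parts of a block. We may therefore assume that $|B_i^+|\ge|B_i^-|$ for all $i$.

\begin{proof}[Proof of Corollary \ref{cor:nc}]
Use the sets from Theorem \ref{thm:host}(i). For $\{i,j\}\in\cG$, let $x=|B_i^+||B_j^+|$, and let $\lambda\in[0,1]$ be the larger of $|B_i^-|/|B_i^+|$ and $|B_j^-|/|B_j^+|$. Then $|B_i||B_j|\le(1+\lambda)^2x$, while \eqref{eq:Dij} gives $|D_{ij}|\ge(1+\lambda^{\gamma/2})x^{\gamma/2}$.

We have $1+\lambda^{\gamma/2}\ge\frac23(1+\lambda)^\gamma$ on $[0,1]$. Indeed, this holds at both endpoints, the left side is concave, and the right side is convex. Therefore
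\[
|D_{ij}|\ge\frac23\bigl(|B_i||B_j|\bigr)^{\gamma/2}\ge\frac23m^{\gamma-2}|B_i||B_j|.
\]
Now \eqref{eq:sum} gives $T(k,c)\ge\frac13m^{\gamma-2}k^2-O_c(k^{11/6})$.

For the upper bound, apply \eqref{eq:das-lower} with $t=\lfloor\log_2m\rfloor$. Its coefficient is $\frac13(2^t)^{\gamma-2}$. This is less than $\frac49m^{\gamma-2}$, because $2^t>m/2$ and $2^{2-\gamma}=\frac43$. Finally, $m=2^t$ exactly when $1+\frac1{2^t}<c\le1+\frac1{2^t-1}$, and in that case the two coefficients agree.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:uncond}]
Only the second assertion remains. Use the sets from Theorem \ref{thm:host}(ii). Since $a\le\frac12$, the function $\psi(x)/x$ is decreasing on the positive integers. Hence $\psi(|B_i^+|)\ge|B_i|\psi(m)/(2m)$, and for $\{i,j\}\in\cG$ we have
\[
|D_{ij}|\ge|B_i^+-B_j^+|\ge\frac{e^{a\sqrt{\log m}}}{4m}|B_i||B_j|.
\]
The result follows from \eqref{eq:sum}.
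\end{proof}

\begin{remark}
Neither conditional corollary needs the whole conjecture. For a given $k$, Corollary \ref{cor:poly} uses only the finitely many equations chosen from $\cL_k$. For a given $c$, Corollary \ref{cor:nc} uses only those chosen from $\cL_{2m}$, however large $k$ is.
\end{remark}

\subsection{The number of exponents}

For $0\le\ell\le\binom k2$, define $\eta(\ell)\in[0,\frac12]$ by
\[
\frac1{1-\eta(\ell)}=\liminf_{n\to\infty}\frac{\log g(n,k,\ell)}{\log n}.
\]
This is a nondecreasing function of $\ell$. We show that it cannot fall much when $\ell$ shrinks by a fixed factor. The idea is to keep about half of a configuration and then add a translate of it. This restores its size, while multiplying its number of differences by about $\frac14\cdot3$.

\begin{lemma}\label{lem:step}
Let $k$ be sufficiently large. If $\eta(\ell)\ge k^{-1/200}$, then $\ell\ge k^{1.98}$ and $\eta(0.95\ell)\ge\eta(\ell)/3$.
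\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:das-upper} with $(c-1)/c=\frac12k^{-1/200}$.

Write $\eta=\eta(\ell)$, and suppose that $\eta(0.95\ell)<\eta/3$. Then there are arbitrarily large sets $A$ with the $(k,0.95\ell)$-local property and with $|A|\ge D^{1-\eta/3}$, where $D=\Delta(A)$. Some $d>0$ is the difference of at least $\binom{|A|}2/D$ pairs in $A$. These pairs form disjoint paths. Taking alternate edges gives a set $A'$ such that $A'$ and $A'+d$ are disjoint subsets of $A$, and $|A'|\ge D^{1-2\eta/3}/8$.

Let $\eps=k^{-1/100}$, which is at most $\eta/6$. Lemma \ref{lem:random} gives $A''\subseteq A'$ of size at least $D^{1-5\eta/6}/8$ whose $k$-element subsets are $\eps$-light. By the definition of $\eta$, we have $\Delta(A'')\le D<g(|A''|,k,\ell)$ once $D$ is large. So $A''$ contains an $\eps$-light $k$-element set $B$ with $\Delta(B)<\ell$.

Apply Theorem \ref{thm:structure} to $B$ with $s=\lceil2/\eps\rceil$, so that $\beta\ge\eps/2$. The blocks then cover $k-o(k)$ elements, where $o(\cdot)$ now refers to $k\to\infty$. Let $B'$ be the union of a random collection of blocks, each chosen independently with probability $0.55$. The variance of $|B'|$ is at most $sk=o(k^2)$, so $|B'|\ge k/2$ with probability $1-o(1)$. The sets $D_{ij}$ for $\{i,j\}\in\cG$ are disjoint, so
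\[
\mathbb E\,\Delta(B')\le0.55^2\Delta(B)+sk+s^2k^{11/6}\le0.303\ell.
\]
Here the two error terms account for differences within a block and for pairs outside $\cG$. By Markov's inequality, some outcome has both $|B'|\ge k/2$ and $\Delta(B')<0.31\ell$.

The set $B''=B'\cup(B'+d)\subseteq A$ has at least $k$ elements. Its difference set lies in $(B'-B')+\{-d,0,d\}$, so $\Delta(B'')\le3\Delta(B')+1<0.95\ell$. This contradicts the local property of $A$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sk}]
Since $S_k$ is nonempty, we may assume that $k$ is large. Let $\eta_j=\eta(0.95^j\binom k2)$, so that $\eta_0=\frac12$. By Lemma \ref{lem:step}, this nonincreasing sequence eventually falls below $k^{-1/200}$. Until it does, each term is at least a third of the one before. So it takes at least $\log_3(k^{1/200}/2)$ distinct values, and these give distinct elements of $S_k$.
\end{proof}

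\begin{remark}
It remains open whether $P(k)\ge k^{1+\delta}$ holds unconditionally for some $\delta>0$ and all large $k$. Behrend's construction itself gives $k$-element subsets of spheres with only $ke^{O(\sqrt{\log k})}$ differences. So Lemma \ref{lem:sphere} is sharp up to the value of $a$, and any further progress must exclude configurations that lie on a sphere. The same difficulty appears for the equation $3x+y=2z+2w$, which has nonconstant solutions on a circle.
\end{remark}

\end{document}
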